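\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{Symmetrization results for general nonlocal nonlinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Talenti-type comparison of mass concentrations for nonlocal Dirichlet problems of $p$-Laplace type, for every $1<p<\infty$ and for general kernels. The solution is compared with that of the symmetrized nonlinear problem, up to an explicit constant which depends only on $p$ and tends to $1$ as $p\to2$.

We show that the constant can be taken equal to $1$ for all kernels if and only if $p=2$. For the fractional $p$-Laplacian itself, the comparison with constant $1$ is false when $p>2$ and $sp<N$, and true when $p\le2$ and $N=1$.
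\end{abstract}

\section{Introduction}

This paper extends the mass concentration comparison for nonlocal Dirichlet problems from linear operators to operators of $p$-Laplace type.

Let $\Omega\subset\R^N$, $N\ge1$, be open and bounded, let $1<p<\infty$, and put $\phi(\xi)=|\xi|^{p-2}\xi$. Consider measurable kernels with
\begin{equation}\label{ass}
K(x,y)=K(y,x)\ge J(x-y)\ge0,\qquad 0<\int_{\R^N}J(y)\min\{|y|^p,1\}\,dy<\infty,
\end{equation}
and the operators
\begin{align*}
\mathcal Lu(x)&=\mathrm{P.V.}\int_{\R^N}K(x,y)\,\phi(u(x)-u(y))\,dy,\\
\mathcal L^\sharp v(x)&=\mathrm{P.V.}\int_{\R^N}J^\sharp(x-y)\,\phi(v(x)-v(y))\,dy .
\end{align*}
Here $\Omega^\sharp$ is the centered ball with the measure of $\Omega$, and upper and lower $\sharp$ denote the radially decreasing and increasing rearrangements. For radial functions, $a\prec b$ means that $\int_{B_r}a\le\int_{B_r}b$ for all $r>0$.

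\begin{theorem}\label{T1}
Assume \eqref{ass}, and let $f\in L^{p'}(\Omega)$ and $0\le c\in L^\infty(\Omega)$. If $u$ and $v$ are the weak solutions of
\begin{alignat}{3}
\mathcal Lu+c\,\phi(u)&=f&\quad&\text{in }\Omega,&\qquad u&=0\ \text{ in }\R^N\setminus\Omega,\label{P}\\
\mathcal L^\sharp v+c_\sharp\,\phi(v)&=f^\sharp&&\text{in }\Omega^\sharp,&v&=0\ \text{ in }\R^N\setminus\Omega^\sharp,\label{Ps}
\end{alignat}
then
\begin{equation}\label{main}
(u^\sharp)^{p-1}\prec C_p\,v^{p-1},\qquad
C_p=\begin{cases}2^{2-p}&\text{if }1<p\le2,\\ 6^{p-2}&\text{if }p\ge2.\end{cases}
\end{equation}
Moreover, the energies satisfy $\int_\Omega fu\le\int_{\Omega^\sharp}f^\sharp v$.
\end{theorem}

Since $C_2=1$, the case $p=2$ is the main theorem of Ferone, Piscitelli and Volzone \cite[Theorem 1.1]{FPV}. For every $p$, \eqref{main} gives $\|u\|_{L^m}\le C_p^{1/(p-1)}\|v\|_{L^m}$ for $p-1\le m\le\infty$, whatever the dimension, the kernel and the domain.

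One would like to have \eqref{main} with constant $1$. The next two results address this question. Throughout, $0<s<1$.

\begin{theorem}\label{T2}
If $N=1$, $1<p\le2$ and $J(y)=|y|^{-1-sp}$, then \eqref{main} holds with $1$ in place of $C_p$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge1$ and $K(x,y)=J(x-y)$. In each of the following cases there are a ball $\Omega$ and a bounded $f\ge0$ for which $(u^\sharp)^m\prec v^m$ is false:
\begin{enumerate}
\item[(i)] $p>2$, $J(y)=|y|^{-N-sp}$, $sp<N$, $c=0$, and any given $m>0$;
\item[(ii)] $p>2$, $J(y)=|y|^{-N-sp}$ with any $s$, $c$ a suitable constant, and $m=p-1$;
\item[(iii)] $1<p<2$, $J(y)=(16-|y|^2)^+$, $c$ a suitable constant, and $m=p-1$.
\end{enumerate}
\end{theorem}

Thus, under \eqref{ass}, the constant $1$ is admissible exactly when $p=2$. For the one-dimensional fractional $p$-Laplacian with arbitrary $c\ge0$, it is admissible exactly when $p\le2$.

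\medskip
\noindent{\sc What is new in the proofs.} We keep the two-step scheme of \cite{FPV}: we rearrange the flux across a level set, and then argue at a maximum point of an integral over balls. For $p>2$ the second step breaks down if one integrates $u^\sharp-v$ or $(u^\sharp)^{p-1}-v^{p-1}$. We integrate $\phi(u^\sharp-\lambda v)$ instead, and Lemma \ref{elem} then controls the flux. For $p<2$ the obstacle lies in the first step, because rearrangement may increase the flux. It does so by at most the factor $2^{2-p}$, and not at all for the fractional kernel on the line.

The counterexample (i) uses the invariance of the operator under addition of constants. By this invariance, a comparison of any power would imply $u^\sharp\prec v$ in the whole space. We disprove the latter by perturbing the fundamental solution.

\medskip
\noindent{\sc Comments on previous results.} For the Laplacian and the $p$-Laplacian, Talenti \cite{Ta1,Ta2} proved the pointwise bound $u^\sharp\le v$. For the fractional Laplacian this bound fails \cite{FV1,EW}, but $u^\sharp\prec v$ holds; see \cite{FV1}, and \cite{DV} for the approach by extension. General linear kernels are treated in \cite{FPV}.

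The closest nonlinear result is due to Ferone and Volzone \cite{FV2}. For the fractional $p$-Laplacian with $p\ge2$ and $c=0$, they compare $u$ with the solution of a \emph{linear} radial problem with a modified datum, and they leave open the comparison with \eqref{Ps}. Theorem \ref{T1} provides this comparison up to a constant, and Theorem \ref{T3}(i) shows that the constant cannot be dropped. Inequality \eqref{PS1} below is essentially theirs in the fractional case.

A similar dependence on the convexity of the nonlinearity was found for fractional porous medium equations in \cite{VV}. Failures of rearrangement inequalities for a non-convex nonlocal energy appear in \cite{NS,Li}; like \cite{Li}, our example (iii) uses alternating centers.

\medskip
\noindent{\sc What remains open.} We do not claim that $C_p$ is optimal for $p\ne2$. For the fractional kernel we do not know whether the constant $1$ is admissible in two cases: $p<2$ with $N\ge2$, and $p>2$ with $c=0$ and $sp\ge N$.

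\medskip
\noindent{\sc Organization of the paper.} Section \ref{S2} collects preliminary facts. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Notation and preliminaries}\label{S2}

We put $q=p-1$, $\Omega^\sharp=B_R$ and $I_K(A,A')=\int_A\int_{A'}K\,dy\,dx$. A function $J$ of one variable used as a kernel stands for $J(x-y)$.

\subsection{Rearrangements}

The function $w^\sharp$ is the rearrangement of $|w|$. We identify it with its right-continuous radial profile. We use freely the Hardy--Littlewood inequalities $\int a^\sharp b_\sharp\le\int|ab|\le\int a^\sharp b^\sharp$ and the bathtub principle \cite{LL}. In particular, $J^\sharp$ satisfies the integrability condition in \eqref{ass}. The next lemma is standard; compare \cite[Section 9]{AL}.

\begin{lemma}\label{riesz}
If $A$ and $B$ have finite measure, then $I_K(A,B^c)\ge I_{J^\sharp}(A^\sharp,(B^\sharp)^c)$.
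\end{lemma}
\begin{proof}
The kernel $J_n=\min\{J,n\}$ is integrable, and
$I_K(A,B^c)\ge I_{J_n}(A,B^c)=|A|\,\|J_n\|_1-I_{J_n}(A,B)$.
Riesz's inequality \cite[Theorem 3.7]{LL} gives $I_{J_n}(A,B)\le I_{J_n^\sharp}(A^\sharp,B^\sharp)$. Now let $n\to\infty$.
\end{proof}

\subsection{The nonlocal problems}

Set
\[
\E_K(w,\varphi)=\frac12\iint K(x,y)\,\phi(w(x)-w(y))(\varphi(x)-\varphi(y))\,dy\,dx,\qquad [w]_K^p=\E_K(w,w).
\]
Let $X_K(\Omega)$ be the space of $w\in L^p(\R^N)$ that vanish outside $\Omega$ and have $[w]_K<\infty$. Choose $\delta>0$ with $\int_{|y|>\delta}J>0$ and an integer $k>\operatorname{diam}\Omega/\delta$. Telescoping gives $\|w\|_p\le k\|w-w(\cdot+y)\|_p$ for $|y|>\delta$, so the Poincar\'e inequality $\|w\|_p\le C[w]_K$ holds. Hence
\[
\mathcal I(w)=\frac1p[w]_K^p+\frac1p\int_\Omega c|w|^p-\int_\Omega fw
\]
has a unique minimizer $u\in X_K(\Omega)$. This is the weak solution of \eqref{P}, characterized by
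\begin{equation}\label{weak}
\E_K(u,\varphi)+\int_\Omega c\,\phi(u)\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in X_K(\Omega).
\end{equation}
Testing with the positive part of a difference of solutions shows that $u$ is nondecreasing in $f$. We write $\mathcal I^\sharp$ for the functional of \eqref{Ps}.

\begin{proposition}\label{radial}
We have $v=v^\sharp$ and $\int fu\le\int f^\sharp v$.
\end{proposition}
\begin{proof}
For $w\ge0$,
\[
[w]_K^p=p(p-1)\iint_{0<\tau<t}(t-\tau)^{p-2}I_K(\{w>t\},\{w\le\tau\})\,d\tau\,dt .
\]
Since taking the absolute value does not increase $[\,\cdot\,]_K$, Lemma \ref{riesz} yields $\mathcal I^\sharp(w^\sharp)\le\mathcal I(w)$ for every $w\in X_K(\Omega)$. Applied to the data of \eqref{Ps}, this gives $v=v^\sharp$ by uniqueness. Also $-\frac1{p'}\int f^\sharp v=\min\mathcal I^\sharp\le\min\mathcal I=-\frac1{p'}\int fu$.
\end{proof}

\subsection{A maximum principle and an elementary inequality}

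The first lemma is a form of Hardy's lemma, used in the same way in \cite{FPV}.

\begin{lemma}\label{hardy}
Let $h\in L^1(\R^N)$ be radial, and let $r>0$ be a maximum point of $\rho\mapsto\int_{B_\rho}h$ on $[0,\infty)$. Let $\Phi\ge0$ be bounded and radial. If $\Phi$ is nondecreasing in $B_r$, then $\int_{B_r}h\Phi\ge0$. If $\Phi$ is nonincreasing in $B_r^c$, then $\int_{B_r^c}h\Phi\le0$.
\end{lemma}
\begin{proof}
We have $\int_{B_r\setminus B_\rho}h\ge0$ for $\rho<r$ and $\int_{B_\rho\setminus B_r}h\le0$ for $\rho>r$. Integrate over the superlevel sets of $\Phi$.
\end{proof}

\begin{lemma}\label{elem}
If $q\ge1$ and $\alpha,\beta,\alpha',\beta'\ge0$, then
\begin{align}
(\alpha'+\beta')^q&\le3^{q-1}\big[(\alpha+\beta)^q+\phi(\alpha'-\alpha)+\phi(\beta'-\beta)\big],\label{e3}\\
(\alpha')^q&\le2^{q-1}\big[\alpha^q+\phi(\alpha'-\alpha)\big].\label{e2}
\end{align}
\end{lemma}
\begin{proof}
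Let $a=\min\{\alpha,\alpha'\}$ and $b=\min\{\beta,\beta'\}$. By convexity and by superadditivity,
\begin{align*}
(\alpha'+\beta')^q&\le3^{q-1}\big[(a+b)^q+(\alpha'-a)^q+(\beta'-b)^q\big],\\
(a+b)^q&\le(\alpha+\beta)^q-(\alpha-a)^q-(\beta-b)^q.
\end{align*}
Since $(\alpha'-a)^q-(\alpha-a)^q=\phi(\alpha'-\alpha)$, and likewise for $\beta$, we get \eqref{e3}. The proof of \eqref{e2} is the same, with two terms instead of three.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The energy estimate is contained in Proposition \ref{radial}. To prove \eqref{main}, assume $f\not\equiv0$, so that $Q(r):=\int_{B_r}f^\sharp>0$ for $r>0$. The \emph{flux} of a function $w$ across a set $E$ is
\[
F_K(w;E)=\int_E\int_{E^c}K(x,y)\,\phi(w(x)-w(y))\,dy\,dx .
\]
In Steps 1 and 2 we fix an integrable kernel $W=W^\sharp\le J^\sharp$, $W\not\equiv0$. For a given $r$ put
\[
\Phi_2=W*\chi_{B_r},\qquad\Phi_1=\|W\|_1-\Phi_2 .
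\]
As a convolution of radially nonincreasing functions, $\Phi_2$ is radially nonincreasing. Hence $\Phi_1$ is radially nondecreasing. Both are bounded and nonnegative.

\medskip
\noindent{\bf Step 1.} {\it The flux across a level set.}

Let $w=|u|$ and $\mathcal G(\xi)=\min\{(\xi-t)^+,\varepsilon\}=\int_t^{t+\varepsilon}\chi_{\{\xi>\tau\}}\,d\tau$, where $t,\varepsilon>0$. Take $\varphi=\operatorname{sgn}(u)\,\mathcal G(w)$ in \eqref{weak}. Comparing the integrands pointwise gives $\E_K(u,\varphi)\ge\E_K(w,\mathcal G(w))$. Hence
\[
\int_t^{t+\varepsilon}\Big(F_K(w;\{w>\tau\})+\int_{\{w>\tau\}}(cw^q-|f|)\Big)d\tau\le0,
\]
and so the integrand is nonpositive for a.e.\ $\tau>0$. By Fatou's lemma, the same inequality holds for every \emph{level set}, by which we mean $E=\{w>\tau\}$ with $\tau\ge0$ or $E=\{w\ge\tau\}$ with $\tau>0$. If $E^\sharp=B_r$, the Hardy--Littlewood inequalities give
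\begin{equation}\label{flux}
F_K(w;E)+\int_{B_r}c_\sharp(u^\sharp)^q\le Q(r).
\end{equation}
Every $r>0$ that is not interior to an interval where $u^\sharp$ is constant arises in this way.

Let $u^\sharp(r^+)\le t\le u^\sharp(r^-)$. For a.e.\ $x\in E$ and $y\notin E$, the numbers $\alpha=w(x)-t$ and $\beta=t-w(y)$ are nonnegative, and
\[
\alpha^q=q\int_0^\infty a^{q-1}\chi_{\{w(x)>t+a\}}\,da,\qquad
\beta^q=q\int_0^tb^{q-1}\chi_{\{w(y)\le t-b\}}\,db .
\]
If $q\ge1$, we have in addition
\[
(\alpha+\beta)^q=\alpha^q+\beta^q+q(q-1)\int_0^\infty\!\!\int_0^t(a+b)^{q-2}\chi_{\{w(x)>t+a\}}\chi_{\{w(y)\le t-b\}}\,db\,da .
\]
Lemma \ref{riesz} applies to each term, and therefore
\begin{equation}\label{PS1}
F_W(u^\sharp;B_r)\le F_K(w;E)\qquad(q\ge1).
\end{equation}
If $q<1$, we use $\alpha^q+\beta^q\le2^{1-q}(\alpha+\beta)^q$ and obtain in the same way
\begin{equation}\label{PS2}
\int_{B_r}(u^\sharp-t)^q\Phi_1+\int_{B_r^c}(t-u^\sharp)^q\Phi_2\le2^{1-q}F_K(w;E)\qquad(q<1).
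\end{equation}

\medskip
\noindent{\bf Step 2.} {\it The comparison for an integrable radial kernel.}

Let $v_W=v_W^\sharp$ solve \eqref{Ps} with kernel $W$. Define
\[
\begin{array}{lll}
\kappa=3^{q-1},&h=\phi(u^\sharp-z)&\text{if }q\ge1,\\
\kappa=2^{1-q},&h=(u^\sharp)^q-z^q&\text{if }q<1,
\end{array}
\]
where $z=\Lambda^{1/q}v_W$ and $\Lambda>\kappa$ is fixed. Since $W$ is integrable, $\chi_{B_r}$ is an admissible test function. Thus
\begin{equation}\label{fluxz}
F_W(z;B_r)+\int_{B_r}c_\sharp z^q=\Lambda Q(r)\qquad\text{for every }0<r\le R.
\end{equation}

We claim that $H(\rho)=\int_{B_\rho}h\le0$ for all $\rho$. Suppose not, and let $r\in(0,R]$ be the smallest maximum point of $H$. If $u^\sharp$ were constant near $r$, then $h$ would be nondecreasing near $r$. Then $H$ would be a convex function of $|B_\rho|$ with an interior maximum, hence constant near $r$, against the choice of $r$. So $B_r=E^\sharp$ for a level set $E$.

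Maximality also gives $h(r^-)\ge0\ge h(r^+)$, that is,
\[
u^\sharp(r^+)\le z(r^+)\le z(r^-)\le u^\sharp(r^-).
\]
Put $t=z(r^+)$. Then $u^\sharp$ and $z$ are both $\ge t$ in $B_r$ and both $\le t$ outside. We shall prove
\begin{equation}\label{goal}
F_W(z;B_r)\le\kappa F_K(w;E),\qquad\int_{B_r}c_\sharp z^q\le\kappa\int_{B_r}c_\sharp(u^\sharp)^q .
\end{equation}
With \eqref{flux} and \eqref{fluxz}, this gives $\Lambda Q(r)\le\kappa Q(r)$, a contradiction.

\emph{The case $q\ge1$.} For $x\in B_r$ and $y\notin B_r$, apply \eqref{e3} with
\[
\alpha=u^\sharp(x)-t,\quad\alpha'=z(x)-t,\quad\beta=t-u^\sharp(y),\quad\beta'=t-z(y).
\]
Integrating against $W(x-y)$, we find
\[
F_W(z;B_r)\le\kappa\Big(F_W(u^\sharp;B_r)-\int_{B_r}h\Phi_1+\int_{B_r^c}h\Phi_2\Big)\le\kappa F_K(w;E),
\]
by Lemma \ref{hardy} and \eqref{PS1}. Next, \eqref{e3} with $\beta=\beta'=0$ gives $z^q\le\kappa((u^\sharp)^q-h)$. Since $\int_{B_r}c_\sharp h\ge0$ by Lemma \ref{hardy}, we obtain \eqref{goal}.

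\emph{The case $q<1$.} The second inequality in \eqref{goal} follows directly from Lemma \ref{hardy}. For the first, we show that for bounded radial $\Phi\ge0$
\begin{align}
\int_{B_r}(z-\tau)^q\Phi&\le\int_{B_r}(u^\sharp-\tau)^q\Phi&&\text{if $0\le\tau\le t$, $\Phi$ nondecreasing},\label{in}\\
\int_{B_r^c}(\tau-z)^q\Phi&\le\int_{B_r^c}(\tau-u^\sharp)^q\Phi&&\text{if $\tau\ge t$, $\Phi\in L^1$ nonincreasing}.\label{out}
\end{align}
For $\tau=0$, \eqref{in} is Lemma \ref{hardy}. By continuity in $\tau$ we may otherwise assume $\tau\ne t$.

For \eqref{in}, let $\Psi(\xi)=(\xi^{1/q}-\tau)^q$ on $[t^q,\infty)$. Its derivative $(1-\tau\xi^{-1/q})^{q-1}$ is positive, bounded and nonincreasing. For \eqref{out}, let $\Psi(\xi)=(\tau-\xi^{1/q})^q$ on $[0,t^q]$, which is concave and nonincreasing with bounded derivative. In both cases
\[
\Psi((u^\sharp)^q)-\Psi(z^q)\ge\Psi'((u^\sharp)^q)\,h .
\]
In the first case $\Psi'((u^\sharp)^q)$ is nonnegative and radially nondecreasing. In the second, $-\Psi'((u^\sharp)^q)$ is nonnegative and radially nonincreasing. Lemma \ref{hardy} now gives \eqref{in} and \eqref{out}.

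By subadditivity of $\xi^q$,
\[
F_W(z;B_r)\le\int_{B_r}(z-t)^q\Phi_1+\int_{B_r^c}(t-z)^q\Phi_2 .
\]
Hence \eqref{in} and \eqref{out} with $\tau=t$, followed by \eqref{PS2}, give \eqref{goal}.

The claim is proved. For $q<1$ it says that $(u^\sharp)^q\prec\Lambda v_W^q$. For $q\ge1$, \eqref{e2} gives $(u^\sharp)^q\le2^{q-1}(z^q+h)$, so $(u^\sharp)^q\prec2^{q-1}\Lambda v_W^q$. Letting $\Lambda\downarrow\kappa$, we obtain in both cases
\begin{equation}\label{mainW}
(u^\sharp)^q\prec C_p\,v_W^q .
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it The general case.}

Take kernels $W_n\uparrow J^\sharp$ as above, for example $W_n=\min\{J^\sharp,n\}$. Let $\mathcal I_n$ be the corresponding functionals and $v_n=v_{W_n}$. Since $\mathcal I_n(v_n)\le0$, the Poincar\'e inequality for $W_1$ bounds $v_n$ in $L^p$. The profiles are monotone, so a subsequence converges a.e.\ and weakly in $L^p$ to some $\bar v$. By Fatou's lemma,
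\[
\mathcal I^\sharp(\bar v)\le\liminf\mathcal I_n(v_n)\le\liminf\mathcal I_n(v)\le\mathcal I^\sharp(v),
\]
so $\bar v=v$. As $q<p$, we have $v_n^q\to v^q$ in $L^1$, and \eqref{mainW} passes to the limit. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $N=1$, $\sigma=sp$, $J(y)=|y|^{-1-\sigma}$ and $I=I_J$. For $A\subset E\subset B$ put
\[
\F(A,E,B)=I(A,E^c)+I(E\setminus A,B^c).
\]

\begin{lemma}\label{three}
If $|B|<\infty$, then $\F(A,E,B)\ge\F(A^\sharp,E^\sharp,B^\sharp)$.
\end{lemma}
\begin{proof}
We may assume $0<|A|<|E|<|B|$, since otherwise Lemma \ref{riesz} applies.

\emph{Reduction to intervals.} Put $e=|E|$, $d=|B\setminus E|$ and $\gamma(\rho)=\int_\rho^\infty J$. For $x\in E$ let
\[
\ell=|E\cap(-\infty,x)|,\qquad k=|(B\setminus E)\cap(-\infty,x)|.
\]
The map $x\mapsto\ell$ is measure preserving from $E$ to $E'=(0,e)$. Up to null sets, it carries $A$ to a set $A'$, and $k$ is a nondecreasing function of $\ell$. The bathtub principle on each side of $x$ gives
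\[
\int_{E^c}J(x-y)\,dy\ge\gamma(\ell)+\gamma(e-\ell),\qquad\int_{B^c}J(x-y)\,dy\ge V(\ell+k(\ell)),
\]
where $V(\xi)=\gamma(\xi)+\gamma(e+d-\xi)$ is convex with minimum at $\xi_0=(e+d)/2$.

There is $k_0\in[0,d]$ such that $\ell+k_0$ lies between $\xi_0$ and $\ell+k(\ell)$ for a.e.\ $\ell$. Indeed, take $k_0=\xi_0-\ell_0$ if $\ell+k(\ell)$ crosses $\xi_0$ at $\ell_0$. Take $k_0=k(0^+)$ if it stays above $\xi_0$, and $k_0=k(e^-)$ if it stays below. Then $V(\ell+k(\ell))\ge V(\ell+k_0)$. With $B'=(-k_0,e+d-k_0)$, it follows that
\[
\F(A,E,B)\ge\F(A',E',B')=I(E',(B')^c)+\int_{A'}\int_{B'\setminus E'}J(x-y)\,dy\,dx .
\]
The inner integral is convex in $x\in E'$. So we may also replace $A'$ by an interval of the same measure.

\emph{Centering the intervals.} Let the intervals $A,E,B$ have centers $\xi,0,\eta$. Let $\F(\theta)$, $|\theta|\le1$, be the value obtained with centers $\theta\xi,0,\theta\eta$. It is an even function of $\theta$. For $|\theta|<1$ all gaps between endpoints are positive, and $\F=I(A,E^c)+I(E,B^c)-I(A,B^c)$.

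For intervals $X\subset Y$ with left and right gaps $g^\pm$, we have $I(X,Y^c)=\sum_\pm\int_{g^\pm}^{g^\pm+|X|}\gamma$. Let $g_1^\pm$ and $g_2^\pm$ be the gaps of $(A,E)$ and $(E,B)$, and put $\lambda(g,a)=J(g)-J(g+a)$. Then
\[
\F''(\theta)=\sum_\pm\Big[\lambda(g_1^\pm,|A|)\xi^2+\lambda(g_2^\pm,|E|)\eta^2-\lambda(g_1^\pm+g_2^\pm,|A|)(\xi-\eta)^2\Big].
\]
Now $\lambda(g,|E|)\ge\lambda(g,|A|)$, and
\[
\mu(g):=g\,\lambda(g,|A|)=g^{-\sigma}\Big(1-\Big(\frac g{g+|A|}\Big)^{1+\sigma}\Big)
\]
is positive and decreasing. So each bracket is at least
\[
\mu(g_1+g_2)\Big(\frac{\xi^2}{g_1}+\frac{\eta^2}{g_2}-\frac{(\xi-\eta)^2}{g_1+g_2}\Big)\ge0 .
\]
Thus $\F$ is even and convex on $(-1,1)$. At $\theta=1$ it is either continuous or infinite. Hence $\F(1)\ge\F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $q<1$. We repeat Section \ref{S3} with $\kappa=1$ and $W=W_n=(|y|+1/n)^{-1-\sigma}$. Only the first inequality in \eqref{goal} needs a new proof. For $\alpha,\beta\ge0$,
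\[
(\alpha+\beta)^q=q(1-q)\int_0^\infty\!\!\int_0^\infty(a+b)^{q-2}\chi_{\{\alpha>a\ \text{or}\ \beta\ge b\}}\,db\,da .
\]
Thus $F_J(w;E)$ is a positive superposition of the quantities $\F(\{w>t+a\},E,\{w>t-b\})$. We use Lemma \ref{three} for $b\le t$. For $b>t$ the third set is $\R$, and we use Lemma \ref{riesz}. This gives
\[
F_K(w;E)\ge F_J(w;E)\ge F_J(u^\sharp;B_r)\ge F_W(u^\sharp;B_r).
\]
In the flux of an even function across $B_r$, the kernel can be replaced by $\frac12(W(x-y)+W(x+y))$. For $|x|<r<|y|$ this kernel is nonincreasing in $|y|$. It is nondecreasing in $|x|$, because $W$ is convex on $(0,\infty)$. Apply \eqref{in} for fixed $y$ with $\tau=z(y)$, and then \eqref{out} for fixed $x$ with $\tau=u^\sharp(x)$. We get $F_W(z;B_r)\le F_W(u^\sharp;B_r)$, as required.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section $\Omega$ is a centered ball and $K=J=J^\sharp$. We drop the kernel from the notation. For $p\ge2$ we use the standard inequality
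\begin{equation}\label{mono}
2^{2-p}[w_1-w_2]^p\le\E(w_1,w_1-w_2)-\E(w_2,w_1-w_2).
\end{equation}

\begin{lemma}\label{ryff}
Let $p>2$, $J(y)=|y|^{-N-sp}$, $m>0$, and let $c\ge0$ be constant. Suppose that $(u^\sharp)^m\prec v^m$ for all bounded $f\ge0$ on $\Omega$. Then this remains true when $f^\sharp$ in \eqref{Ps} is replaced by any bounded $g=g^\sharp$ with $f^\sharp\prec g$.
\end{lemma}
\begin{proof}
Choose a constant $k\ge0$ so that $\tilde f=\max\{f,k\}$ has the same integral as $g$. Since $\int_{B_r}g$ is concave in $|B_r|$, we still have $\tilde f^\sharp\prec g$. By a theorem of Ryff \cite{Ry} (see also \cite{ALT}), a nonnegative $\tilde f$ with these two properties is the weak limit in $L^{p'}$ of functions $f_j\ge0$ with $f_j^\sharp=g$.

By \eqref{mono} and the compactness of $X_J(\Omega)\hookrightarrow L^p$, the solutions with data $f_j$ converge in $L^p$ to the solution $\tilde u\ge u$ with datum $\tilde f$. Apply the hypothesis to $f_j$, and use Fatou's lemma on each set of measure $|B_r|$.
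\end{proof}

\subsection{The fractional $p$-Laplacian: case (i)}

Let $q>1$, $\sigma=sp<N$, $J(y)=|y|^{-N-\sigma}$ and $p^*=Np/(N-\sigma)$. The space $D=\{w\in L^{p^*}(\R^N):[w]<\infty\}$ is the completion of $C_c^\infty$ under $[\,\cdot\,]$, and $\|w\|_{p^*}\le C[w]$; see \cite{BGV}. A dyadic decomposition shows that $D$ contains every smooth function equal to $|x|^{-\gamma}$ near infinity, if $\gamma>(N-\sigma)/p$.

For $f\in L^{(p^*)'}$, let $Gf\in D$ be the solution of $\mathcal Lw=f$ in $\R^N$. By \eqref{mono}, $G$ is continuous.

\medskip
\noindent{\bf Step 1.} {\it Radial powers.}

The functions in this step and the next are smooth off the origin and bounded at infinity, and their $q$-th powers are locally integrable. Where such a function $w$ is smooth,
\[
|\phi(w(x)-w(x+y))+\phi(w(x)-w(x-y))|\le C|y|^p\quad\text{for small }y.
\]
So the principal value $\mathcal Lw$ converges locally uniformly there. The fluxes $F(w;B_r)$ converge absolutely, since $q+1>\sigma$. By antisymmetry,
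\begin{equation}\label{div}
\int_{B_r\setminus B_\rho}\mathcal Lw=F(w;B_r)-F(w;B_\rho),
\end{equation}
and $\rho=0$ is allowed if $w$ is smooth everywhere.

Let $\nu=(N-\sigma)/q$ and $\Gamma_\gamma=|x|^{-\gamma}$ for $0<\gamma\le\nu$. By scaling, $F(\Gamma_\gamma;B_r)=M_\gamma r^{(\nu-\gamma)q}$, where $M_\gamma>0$ is continuous in $\gamma$. Write $\Gamma=\Gamma_\nu$ and $M=M_\nu$. From \eqref{div} we recover the known fact (see \cite{DQ}) that $\mathcal L\Gamma=0$ off the origin. We also see that for $\gamma<\nu$ the function $g_\gamma=\mathcal L\Gamma_\gamma$ is a positive multiple of $|x|^{-\gamma q-\sigma}$, with
\begin{equation}\label{gg}
\int_{B_r}g_\gamma=M_\gamma r^{(\nu-\gamma)q}.
\end{equation}

Fix a smooth, concave, nondecreasing function $\theta$ with $\theta(\tau)=\tau$ on $[0,1]$ and $\theta$ constant on $[2,\infty)$. Since $\theta(a)-\theta(b)\ge\theta'(a)(a-b)$, we have for $k>0$
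\begin{equation}\label{kato}
\mathcal L\big(k\,\theta(\Gamma_\gamma/k)\big)\ge\theta'(\Gamma_\gamma/k)^q\,\mathcal L\Gamma_\gamma\qquad\text{off the origin.}
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it A potential that exceeds the fundamental solution in mean.}

We construct a bounded, compactly supported $f\ge0$ with
\begin{equation}\label{beat}
\|f\|_1<M,\qquad\int_{B_1}Gf>\int_{B_1}\Gamma .
\end{equation}

Let $w_1=\theta(\Gamma)$. The continuous function $\mathcal Lw_1$ is positive everywhere. Off the origin this holds because \eqref{kato} is strict, $\theta$ not being affine. The origin is a maximum point of $w_1$. For $|x|\ge1$, superadditivity gives
\[
\mathcal Lw_1(x)=\mathcal Lw_1(x)-\mathcal L\Gamma(x)\ge\int_{B_1}(\Gamma-w_1)^q(y)\,J(x-y)\,dy .
\]
Hence $w_\delta=\delta^{-\nu}w_1(\cdot/\delta)$ satisfies
\begin{equation}\label{gain}
\mathcal Lw_\delta\ge c_0\,\delta^\sigma(\delta+|x|)^{-N-\sigma},\qquad c_0>0.
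\end{equation}
Note that $w_\delta=\Gamma$ outside $B_\delta$, that $w_\delta\ge\delta^{-\nu}$ in $B_\delta$, and that $w_\delta\le C(\delta+|x|)^{-\nu}$.

Fix $0\le\zeta\in C_c^\infty((1,2))$, $\zeta\not\equiv0$, and put
\[
\eta=\zeta(\Gamma),\qquad w=w_\delta+\varepsilon\eta,
\]
with $\delta^{-\nu}\ge8$ and $\varepsilon>0$ small. We estimate $\mathcal Lw$ from below, with constants independent of $\delta$ and $\varepsilon$. Let $\mathcal A=\{1/2\le\Gamma\le4\}$.

If $x\notin\mathcal A$, the distance from $x$ to the support of $\eta$ is at least a fixed multiple of $1+|x|$. Since $\nu(q-1)<N$,
\[
|\mathcal Lw-\mathcal Lw_\delta|(x)\le C\varepsilon(1+w_\delta(x))^{q-1}(1+|x|)^{-N-\sigma}\le C\varepsilon(\delta+|x|)^{-N-\sigma}.
\]

If $x\in\mathcal A$, then $w(x)\le w_\delta\le\Gamma$ on $B_\delta$. Superadditivity gives
\[
\mathcal Lw(x)-\mathcal L(\Gamma+\varepsilon\eta)(x)\ge\int_{B_\delta}(\Gamma-w_\delta)^q(y)\,J(x-y)\,dy\ge c_1\delta^{N-\nu q}=c_1\delta^\sigma,
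\]
with $c_1>0$. Let $d(x,y)$ be the difference quotient of $\zeta$ between $\Gamma(x)$ and $\Gamma(y)$. Using $\mathcal L\Gamma(x)=0$, we can write
\[
\mathcal L(\Gamma+\varepsilon\eta)(x)=\int\phi(\Gamma(x)-\Gamma(y))\big[(1+\varepsilon d(x,y))^q-(1+\varepsilon\zeta'(\Gamma(x)))^q\big]J(x-y)\,dy .
\]
The bracket is $O(\varepsilon\min\{1,|x-y|\})$. Hence the integral is $O(\varepsilon)$, uniformly on $\mathcal A$.

These estimates and \eqref{gain} show that $f_0:=\mathcal Lw\ge0$ in $\R^N$ if $\varepsilon=c_2\delta^\sigma$, where $c_2>0$ is small and independent of $\delta$. On the other hand,
\[
\int_{B_1}(w-\Gamma)=c_2\delta^\sigma\int\eta-\delta^{N-\nu}\int(\Gamma-w_1).
\]
Because $p>2$, we have $N-\nu>N-\nu q=\sigma$. We can therefore fix $\delta$ so small that this quantity is positive.

Since $w=\Gamma$ outside $B_1$, we have $F(w;B_r)=M+O(r^{-\sigma})$, and \eqref{div} gives $\int f_0=M$. Moreover $f_0$ is bounded and $w\in D$, so $w=Gf_0$. By the continuity of $G$, the function $f=(1-1/j)f_0\chi_{B_j}$ satisfies \eqref{beat} for large $j$.

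\medskip
\noindent{\bf Step 3.} {\it Adding a constant.}

Let $f\ge0$ be any bounded function with compact support, and let $a\ge0$. For large $R$, let $u_R\in X_J(B_R)$ solve $\mathcal Lu_R=f+a^qR^{-\sigma}$ in $B_R$.

Suppose first that $f=f^\sharp$, so that $u_R=u_R^\sharp$. We apply \eqref{flux} to $E=\{u_R>u_R(2\rho)\}$ and keep only the pairs in $B_\rho\times(B_{3\rho}\setminus B_{2\rho})$. This gives
\[
(u_R(\rho)-u_R(2\rho))^q\le C\rho^{\sigma-N}\int_{B_{2\rho}}(f+a^qR^{-\sigma})\le C\min\{\rho^\sigma,\rho^{\sigma-N}\}+Ca^q(\rho/R)^\sigma .
\]
Taking $q$-th roots and summing over $\rho=2^{-j}R$, $j\ge1$, we find
\begin{equation}\label{bound}
\sup_R\|u_R\|_\infty<\infty\qquad\text{if }f=f^\sharp .
\end{equation}
In particular, the solution $T=T^\sharp$ of $\mathcal LT=1$ in $B_1$ is bounded. Put $t_0=T(0^+)>0$.

For general $f$ we claim that, along a subsequence of any sequence $R\to\infty$,
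\begin{equation}\label{limit}
u_R\to at_0+Gf\quad\text{a.e.}
\end{equation}
The function $T_R=aT(\cdot/R)$ solves $\mathcal LT_R=a^qR^{-\sigma}$ in $B_R$. It is uniformly bounded and tends to $at_0$ a.e. By \eqref{mono} and the Sobolev inequality, $u_R-T_R$ is bounded in $D$. So a subsequence converges weakly and a.e.\ to some $w\in D$.

Testing the equation of $T_R$ with $(T_R-T_R(2\rho))^+$ shows that its energy on $B_{2\rho}\times B_{2\rho}$ is $O(R^{-\sigma})$ for fixed $\rho$. Hence $\phi(u_R(x)-u_R(y))$ is bounded in $L^{p'}(B_\rho\times\R^N;J\,dx\,dy)$. It converges a.e., and therefore weakly, to $\phi(w(x)-w(y))$. Thus $\E(w,\varphi)=\int f\varphi$ for all $\varphi\in C_c^\infty$, that is, $w=Gf$. This proves \eqref{limit}.

With $a=0$, \eqref{bound} and \eqref{limit} also show that $Gf$ is bounded when $f=f^\sharp$.

\medskip
\noindent{\bf Step 4.} {\it Conclusion.}

Let $f$ be as in \eqref{beat}, and define $r_0$ by $|B_{r_0}|\,\|f\|_\infty=\|f\|_1$. By \eqref{gg}, we can choose $\gamma\in((N-\sigma)/p,\nu)$ close to $\nu$, and then $n$ large, so that $g=\min\{g_\gamma,n\}\chi_{B_n}$ satisfies $\int_{B_{r_0}}g>\|f\|_1$. By concavity in $|B_r|$,
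\[
\int_{B_r}g\ge\min\{|B_r|\,\|f\|_\infty,\|f\|_1\}\ge\int_{B_r}f^\sharp,
\]
so $f^\sharp\prec g$.

Take $k>\|Gg\|_\infty$ and $z=k\,\theta(\Gamma_\gamma/k)\in D$. By \eqref{kato}, $\mathcal Lz\ge g\chi_{\{\Gamma_\gamma\le k\}}$. By density, this inequality can be tested with $(Gg-z)^+$, which vanishes where $\Gamma_\gamma\ge k$. Hence $Gg\le z\le\Gamma_\gamma$. Since $\Gamma_\gamma\le\Gamma$ in $B_1$, \eqref{beat} gives
\begin{equation}\label{contra}
\int_{B_1}Gf>\int_{B_1}Gg .
\end{equation}

Suppose now that $(u^\sharp)^m\prec v^m$ holds in every ball for all bounded nonnegative data. Apply Lemma \ref{ryff} in $B_R$ to $f+a^qR^{-\sigma}$ and $g+a^qR^{-\sigma}$, and let $R\to\infty$. By \eqref{limit}, \eqref{bound} and Fatou's lemma,
\[
\int_{B_1}(t+Gf)^m\le\int_{B_1}(t+Gg)^m\qquad\text{for every }t=at_0>0 .
\]
Subtract $t^m|B_1|$, divide by $mt^{m-1}$ and let $t\to\infty$. We obtain $\int_{B_1}Gf\le\int_{B_1}Gg$, which contradicts \eqref{contra}. This proves (i). \qed

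\subsection{Large zero order terms: cases (ii) and (iii)}

\begin{lemma}\label{large}
Let $a,b,\varphi\in X_J(\Omega)$ be nonnegative, with $b=b^\sharp$ and $\varphi=\varphi^\sharp$. Suppose that
\[
\int a^q\varphi=\int b^q\varphi,\qquad\E(a,\varphi)<\E(b,\varphi).
\]
Let $u_\lambda$ and $v_\lambda$ solve \eqref{P} with $c=\lambda$ and with data $\lambda a^q$ and $\lambda b^q$, respectively. Then $(u_\lambda^\sharp)^q\prec v_\lambda^q$ is false for large $\lambda$.
\end{lemma}
\begin{proof}
Testing with $u_\lambda-a$ gives $[u_\lambda]\le[a]$ and $\int(\phi(u_\lambda)-\phi(a))(u_\lambda-a)\le[a]^p/\lambda$. So $u_\lambda\to a$ in measure, and $\phi(u_\lambda(x)-u_\lambda(y))\rightharpoonup\phi(a(x)-a(y))$ in $L^{p'}(J\,dx\,dy)$. Therefore
\[
\lambda\int(a^q-u_\lambda^q)\varphi=\E(u_\lambda,\varphi)\to\E(a,\varphi),
\]
and similarly for $v_\lambda$. For large $\lambda$ we get $\int(u_\lambda^\sharp)^q\varphi\ge\int u_\lambda^q\varphi>\int v_\lambda^q\varphi$. This is incompatible with $(u_\lambda^\sharp)^q\prec v_\lambda^q$, because $\varphi=\varphi^\sharp$.
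\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Omega=B_2$ and $\varphi=\min\{1,(2-|x|)^+\}$. Take $\zeta=\zeta^\sharp\in C_c^\infty(B_1)$ with $\int\zeta=1$. For $0<\rho<1/2$ and $\mu>0$ put
\[
\zeta_\rho=\rho^{-N}\zeta(\cdot/\rho),\qquad a_{\rho,\mu}=(\varphi^q+\mu\zeta_\rho)^{1/q}.
\]
Then $\Delta(\rho,\mu):=\mu^{-1}(\E(a_{\rho,\mu},\varphi)-\E(\varphi,\varphi))$ equals
\[
\int\zeta_\rho(x)\int_{B_1^c}\Theta(\mu\zeta_\rho(x),y)\,(1-\varphi(y))\,J(x-y)\,dy\,dx,
\]
where $\Theta(\xi,y)\in[0,1]$ is the mean of $(1-\varphi(y)\tau^{-1/q})^{q-1}$ over $1<\tau<1+\xi$. By dominated convergence, for every $\mu'>0$,
\[
\lim_{\rho\to0}\lim_{\mu\to0}\Delta(\rho,\mu)=\int(1-\varphi)^qJ<\int(1-\varphi)J=\lim_{\rho\to0}\Delta(\rho,\mu').
\]
So we can choose $\rho$, then $\mu$, and then $\delta<\rho$, such that $\Delta(\rho,\mu)<\Delta(\delta,\mu)$. Lemma \ref{large} applies to $a=a_{\rho,\mu}$ and $b=a_{\delta,\mu}$. Since $a=a^\sharp$ and $a^q\prec b^q$, Lemma \ref{ryff} gives (ii).
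\end{proof}

\begin{proof}[Proof of (iii)]
Let $0<\delta<1/2$ and $0<\varepsilon<1$. Consider the nested balls
\[
A_2=B_{1-2\delta}\subset A_1=B_{1-\delta}(\delta e_1)\subset A_0=A_0'=B_1\subset A_1'=B_{1+\delta}(-\delta e_1)\subset A_2'=B_{1+2\delta},
\]
and take $\Omega=A_2'$. Put
\[
a=(1-\varepsilon)(\chi_{A_2}+\chi_{A_2'})+\varepsilon(\chi_{A_1}+\chi_{A_1'}),\qquad b=a^\sharp,\qquad\varphi=\chi_{B_1}.
\]
These functions belong to $X_J(\Omega)$ because $J$ is integrable, and $\int a^q\varphi=\int b^q\varphi$. For $x\in B_1$ and $y\notin B_1$,
\[
(a(x)-a(y))^q=\sum_{i,j=0}^2k_{ij}\,\chi_{A_i}(x)\,\chi_{(A_j')^c}(y),
\]
where $k_{ij}=k_{ji}$ and
\[
k_{10}=\varepsilon^q,\qquad k_{11}=(2^q-2)\varepsilon^q,\qquad k_{12}=(1+\varepsilon)^q-1-(2^q-1)\varepsilon^q .
\]
The same formula holds for $b$, with all balls centered.

On $\Omega\times\Omega$ the kernel equals $16-|x-y|^2$. Hence, for balls $X,Y\subset\Omega$ whose centers are at distance $d$,
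\[
I_J(X,Y^c)-I_J(X^\sharp,(Y^\sharp)^c)=|X|\,|Y|\,d^2 .
\]
For the pair $(A_i,A_j')$ we have $d=2\delta$ if $i=j=1$, $d=\delta$ if exactly one index is $1$, and $d=0$ otherwise. Therefore, as $\delta\to0$,
\[
\frac{\E(a,\varphi)-\E(b,\varphi)}{2|B_1|^2\delta^2}\to k_{10}+k_{12}+2k_{11}=(1+\varepsilon)^q-1-(2-2^q)\varepsilon^q .
\]
Since $q<1$, the limit is negative for small $\varepsilon$. Lemma \ref{large} gives (iii), with $f=\lambda a^q$ and $f^\sharp=\lambda b^q$.
\end{proof}

\end{document}
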